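\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Clop}{Clop}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ii}{\mathcal{I}}

\begin{document}

\title[Good measures and ample generics]{Automorphism groups of good measures:\\ Rokhlin properties and ample generics}
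\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all good measures on the Cantor space whose automorphism group has a comeager conjugacy class. For every good measure, a dense conjugacy class, a comeager conjugacy class and ample generics are equivalent, and they occur exactly when the clopen values set is closed under multiplication by its rational members. The same equivalence holds for the closure of the full group of any minimal homeomorphism. In the remaining cases we decide whether non-meager conjugacy classes exist, and we count them. We also prove that all these groups, with or without ample generics, have the automatic continuity property.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about conjugacy classes in the Polish group $\Homeo(X,\mu)$ of homeomorphisms of the Cantor space $X=2^\NN$ that preserve a Borel probability measure $\mu$. The measure $\mu$ is \emph{good} if it has full support and, whenever $U,U'$ are clopen with $\mu(U')<\mu(U)$, some clopen subset of $U$ has measure $\mu(U')$. By work of Glasner and Weiss \cite{GW95} and Akin \cite{Akin05}, these are the invariant measures of uniquely ergodic minimal homeomorphisms. Akin classified them by the set $V_\mu$ of values taken on clopen sets. The sets that arise are the traces on $[0,1]$ of the countable dense subgroups of $\RR$ containing $1$. We write $D_\mu=V_\mu+\ZZ$ for the subgroup in question.

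Akin \cite{Akin05} found a comeager conjugacy class in $\Homeo(X,\mu)$ when $D_\mu$ is a vector space over $\QQ$. Kechris and Rosendal \cite{KR07} obtained ample generics for the Haar measure on $2^\NN$. Ibarluc\'ia and Melleray \cite{IM16} reproved Akin's result and gave a criterion for a dense conjugacy class. Doucha, Kwietniak, Malicki and Niemiec \cite[Theorem 5.7]{DKMN} settled the case $V_\mu\subseteq\QQ$: there a dense class exists if and only if a comeager one does, if and only if $D_\mu$ is a ring. They also treated the case $\QQ\subseteq D_\mu$. Later Niemiec \cite[Theorem 9.8]{Nie25} proved, for general ultrahomogeneous measures, that the two properties are equivalent when each is required of all restrictions to nonempty clopen sets. This hereditary requirement forces the group of values to be divisible.

We remove all restrictions on $V_\mu$, and at the same time pass from single homeomorphisms to tuples.

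\begin{thmx}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:good}]\label{thm:A}
For every good measure $\mu$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Homeo(X,\mu)$ has a dense conjugacy class.
\item $\Homeo(X,\mu)$ has a comeager conjugacy class.
\item $\Homeo(X,\mu)$ has ample generics.
\item $qv\in V_\mu$ for all $q\in V_\mu\cap\QQ$ and $v\in V_\mu$.
\end{enumerate}
\end{thmx}

The implication (1)$\Rightarrow$(4) is \cite[Lemma 5.4]{DKMN}; our contribution is (4)$\Rightarrow$(3). Condition (4) holds whenever $D_\mu$ is a ring, and whenever $V_\mu\cap\QQ=\{0,1\}$, for instance for $D_\mu=\ZZ+\ZZ\alpha$ with $\alpha$ irrational. Unique ergodicity plays no role in the proof.

\begin{thmx}[see Corollary~\ref{cor:full}]\label{thm:B}
Let $G$ be the closure of the full group of a minimal homeomorphism $\varphi$ of $X$. Then a dense conjugacy class, a comeager conjugacy class and ample generics are equivalent for $G$. They occur exactly when the following holds for each prime $p$: if $X$ can be cut into $p$ clopen pieces having equal measure for every $\varphi$-invariant measure, then so can every clopen set.
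\end{thmx}

The next result describes what happens when these conditions fail. Call a prime $p$ \emph{essential} if $pD_\mu\neq D_\mu$.

\begin{thmx}[see Theorems~\ref{thm:dich} and~\ref{thm:count}]\label{thm:C}
Let $\mu$ be a good measure. If every finite subset of $D_\mu$ lies in $pD_\mu$ for some essential $p$, then all conjugacy classes of $\Homeo(X,\mu)$ are nowhere dense. Otherwise the non-meager classes have comeager union, and they correspond bijectively to the positive integers $k$ such that $1/k\in V_\mu$ and all prime factors of $k$ are essential.
\end{thmx}

Ample generics imply automatic continuity \cite{KR07}. It turns out that this consequence needs no arithmetic hypothesis. (For $\Homeo(X)$ itself automatic continuity is due to Rosendal and Solecki \cite{RS07}.)

\begin{thmx}[see Theorem~\ref{thm:auto}]\label{thm:D}
Let $G$ be the automorphism group of a good measure or, more generally, the closure of the full group of a minimal homeomorphism. Every homomorphism from $G$ to a separable topological group is continuous.
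\end{thmx}

As in \cite{KR07,IM16,DKMN}, we amalgamate finite measure-preserving actions. The obvious amalgam multiplies measures, which is not possible within a general group of values. We replace it by a signed amalgam that is linear in the two measures, and then make it positive by an approximation. This gives only weak amalgamation, and no more can be expected: Example~\ref{ex:noCAP} has ample generics, but fails the cofinal amalgamation property used in \cite{DKMN}.

Section~\ref{sec:prelim} introduces good measures with values in a simple dimension group, a setting that covers all four theorems. In Section~\ref{sec:finite} we approximate tuples of automorphisms by finite actions, and in Section~\ref{sec:amalg} we amalgamate these actions. Section~\ref{sec:conj} contains the proofs of Theorems~\ref{thm:A}--\ref{thm:C}. It ends with an example showing that (1) and (2) in Theorem~\ref{thm:A} are not equivalent for general ultrahomogeneous measures. Theorem~\ref{thm:D} is proved in Section~\ref{sec:auto}.

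\subsection*{Notation and terminology}
A \emph{partition} of a clopen set is a finite partition into nonempty clopen sets, called \emph{cells}. We write $\Clop(X)$ for the algebra of clopen sets and $g[U]$ for the image of $U$ under $g$. A Polish group $G$ has the \emph{Rokhlin property} if it has a dense conjugacy class, and the \emph{strong Rokhlin property} if it has a comeager one. It has \emph{ample generics} if for every $n\ge1$ its action on $G^n$ by diagonal conjugation has a comeager orbit. The letter $p$ always denotes a prime. In an ordered group, \emph{positive} means $\ge 0$ and different from $0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dimension groups}
A \emph{dimension group} is a countable directed, unperforated, partially ordered abelian group with the Riesz interpolation property. It is \emph{simple} if every element is dominated by a multiple of any given positive element. Throughout, $D$ is a non-cyclic simple dimension group and $u\in D$ is a fixed positive element. Let $S$ be the compact convex set of order-preserving homomorphisms $D\to\RR$ sending $u$ to $1$. Each $d\in D$ defines by evaluation an element $\hat d$ of the space $\Aff(S)$ of continuous affine functions on $S$. We use two classical facts; see \cite{EHS80} and \cite[Chapters 3, 4 and 14]{Go86}.
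\begin{enumerate}[(D1)]
\item $D$ is the inductive limit of a sequence of groups $\ZZ^k$, ordered coordinatewise, and order-preserving homomorphisms.
\item $d>0$ if and only if $\hat d>0$ everywhere on $S$. The set $\{\hat d:d\in D\}$ is uniformly dense in $\Aff(S)$.
\end{enumerate}
By (D1), $D$ is torsion-free and has the \emph{refinement property}: two finite families of nonnegative elements with the same sum are the row sums and the column sums of a matrix with nonnegative entries in $D$. In particular, if $d>0$, then every nonnegative element is a finite sum of elements lying between $0$ and $d$. A reader interested only in good measures may take $D$ to be a countable dense subgroup of $\RR$, so that $\Aff(S)=\RR$.

\begin{definition}
A prime $p$ is \emph{essential} if $pD\ne D$. A finite family of elements of $D$ is \emph{coprime} if there is no essential $p$ such that all its members lie in $pD$. We write $R$ for the subring of $\QQ$ generated by the inverses of the inessential primes.
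\end{definition}

The group $D$ is an $R$-module. B\'ezout's identity and torsion-freeness give
\begin{equation}\label{eq:bezout}
d\notin pD,\quad p^{j+1}\nmid \ell\quad\Longrightarrow\quad \ell d\notin p^{j+1}D \qquad (d\in D,\ \ell\in\ZZ,\ j\ge0).
\end{equation}

\begin{lemma}\label{lem:coprime}
If $D$ contains a finite coprime set $F$, then every $v>0$ is the sum of a coprime family of positive elements.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ with $5(2|F|+1)\varepsilon<\min\hat v$. For $f\in F$ choose $k\ge1$ with $\|\hat f\|<k\varepsilon$, and then $d_f\in D$ with $\|\hat d_f-\hat f/k\|<\varepsilon/k$. Put $r_f=f-kd_f$. Both $\hat d_f$ and $\hat r_f$ have norm less than $2\varepsilon$. Choose $e\in D$ with $2\varepsilon<\hat e<3\varepsilon$. The $2|F|+1$ elements $e$, $e+d_f$, $e+r_f$ $(f\in F)$ are positive and their sum $v'$ is less than $v$. They generate a subgroup containing $F$, so they form a coprime family. Add $v-v'$ to this family.
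\end{proof}

\subsection{Good measures with values in $D$}
Group-valued measures were applied to these questions in \cite{Nie25}. We need the following class of them.

\begin{definition}
A \emph{good $D$-valued measure} is a finitely additive map $m\colon\Clop(X)\to D$ that is positive on nonempty sets and has the following property: if $0\le d\le m(U)$, then $m(W)=d$ for some clopen $W\subseteq U$. We write $\Aut(m)$ for the group of homeomorphisms of $X$ preserving $m$.
\end{definition}

From now on $m$ is such a measure, $m(X)=u$ and $G=\Aut(m)$. The group $G$ is a closed subgroup of the permutation group of $\Clop(X)$. For a partition $P$ of $X$, let $G_P$ be the subgroup fixing each cell of $P$ setwise. These subgroups form a neighbourhood basis at the identity. The restriction of $m$ to a nonempty clopen set $U$ is again good, and its values generate $D$, since they include all elements between $0$ and $m(U)$.

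\begin{example}\label{ex:good}
A good measure $\mu$ gives a good $D_\mu$-valued measure with $u=1$ and $G=\Homeo(X,\mu)$.
\end{example}

\begin{example}\label{ex:full}
Let $\varphi$ be a minimal homeomorphism of $X$. Let $D$ be the quotient of $C(X,\ZZ)$ by the subgroup of functions with integral $0$ for all $\varphi$-invariant probability measures. Declare $[f]>0$ if all these integrals of $f$ are positive. Then $D$ is a non-cyclic simple dimension group \cite{HPS92,GPS95}. Put $m(U)=[1_U]$. The group $\Aut(m)$ consists of the homeomorphisms preserving every $\varphi$-invariant measure. By \cite{GW95} it is the closure of the full group of $\varphi$; see also \cite{IM16}.

We recall the tower argument, as in \cite{GW95}, showing that $m$ is good. Let $0<[f]<[1_U]$. By compactness, all sufficiently long ergodic sums of $f$ and of $1_U-f$ are positive everywhere. Take a Kakutani--Rokhlin partition with sufficiently tall towers, on whose levels $f$ and $1_U$ are constant. In each tower select as many levels contained in $U$ as the sum of $f$ along that tower. The union $W\subseteq U$ of the selected levels satisfies $m(W)=[f]$.
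\end{example}

\begin{lemma}\label{lem:hom}
\begin{enumerate}[\upshape(a)]
\item If $x\in U$ and $m(U)=d_1+\dots+d_r$ with all $d_i>0$, then $U$ has a partition $U_1,\dots,U_r$ with $m(U_i)=d_i$ and $x\in U_1$.
\item Every $m$-preserving bijection between two partitions of $X$ is induced by an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m(U)$ is a sum of elements between $0$ and $d_1$, goodness gives a partition of $U$ into cells of measure at most $d_1$. Enlarge the cell containing $x$ to a clopen set $U_1\subseteq U$ of measure $d_1$, and cut $U_2,\dots,U_r$ successively out of $U\setminus U_1$. This proves (a).

Given an $m$-preserving bijection $P\to P'$ and a refinement $Q$ of $P$, part (a) yields a refinement $Q'$ of $P'$ and an $m$-preserving bijection $Q\to Q'$ compatible with the given one. So (b) follows by back and forth.
\end{proof}

\subsection{Non-meager orbits}
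We use a local form of Rosendal's criterion \cite[Proposition 3.2]{BMT17}.

\begin{lemma}\label{lem:baire}
Let a closed subgroup $H$ of $S_\infty$ act continuously on a Polish space $Y$. Assume that for every open subgroup $K\le H$, every nonempty open set contains a nonempty open set $O'$ such that $KO_1\cap O_2\neq\emptyset$ for all nonempty open $O_1,O_2\subseteq O'$. Then the union of the non-meager orbits is comeager. If $H$ is topologically transitive on a nonempty invariant open set, then one orbit is comeager in that set.
\end{lemma}

\begin{proof}
For fixed $K$, the sets $O'$ as above have dense union. In each of them, the points whose $K$-orbit meets every nonempty open subset of $O'$ form a dense $G_\delta$ set. Let $K$ run through a countable basis at the identity. We see that for comeager many $y$, the set $Ky$ is somewhere dense for every open subgroup $K$. By \cite[Proposition 3.2]{KR07}, this condition is equivalent to $Hy$ being non-meager. The last assertion follows from the topological zero-one law.
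\end{proof}

\section{Finite systems are dense}\label{sec:finite}

Fix $n\ge1$ and let $\Gamma$ be the free group on $n$ generators. We identify $G^n$ with the space of homomorphisms $\alpha\colon\Gamma\to G$. A \emph{finite system} $\bP$ is a partition $P$ of $X$ with an $m$-preserving action of $\Gamma$ on the set $P$. We write $\Gamma_U$ for the stabilizer of $U\in P$, and put
\[
[\bP]=\{\alpha\in G^n:\alpha(\gamma)[U]=\gamma U\text{ for all }\gamma\in\Gamma,\ U\in P\}.
\]
It suffices to check the condition on the generators. Hence $[\bP]$ is open, and it is nonempty by Lemma~\ref{lem:hom}(b). The \emph{trivial system} is the one with $P=\{X\}$.

A finite system $\bQ$ is a \emph{lift} of $\bP$ if $Q$ refines $P$ and the natural map $\pi\colon Q\to P$ is equivariant. If $Q$ refines $P$, this is equivalent to $[\bQ]\subseteq[\bP]$. Lifts can be specified abstractly. Suppose that a finite $\Gamma$-set carries invariant positive weights in $D$ and is mapped equivariantly onto $P$, so that the fibre over each $U$ has total weight $m(U)$. Then Lemma~\ref{lem:hom}(a) realizes it as a lift of $\bP$.

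The density result below is a form of the Hrushovski property, and statements of this kind are well known; compare \cite{KR07,IM16,Mel25} and \cite[Corollary 4.2]{DKMN}. We prove it through a lemma that will be needed again in Section~\ref{sec:auto}.

\begin{lemma}\label{lem:colour}
Let $g_1,\dots,g_n\in G$, let $Q$ be a partition of $X$, and let $Q'$ refine $Q,g_1[Q],\dots,g_n[Q]$. Fix $x_W\in W$ for each $W\in Q'$. There is a refinement $P$ of $Q'$ and a colouring of $P$ such that:
\begin{enumerate}[\upshape(i)]
\item cells of the same colour have the same measure;
\item for $U\in Q$ and $i\le n$, the sets $U$ and $g_i[U]$ contain equally many cells of each colour;
\item the cells containing the points $x_W$ all have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e>0$ smaller than all $m(W)$, $W\in Q'$. By (D1) there are an order-preserving homomorphism $\theta\colon\ZZ^k\to D$ and vectors $t_W\ge t\ge0$ with $\theta(t)=e$ and $\theta(t_W)=m(W)$. Since $m(U)=m(g_i[U])$, after passing to a later term of the inductive sequence we may also assume that
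\[
\sum_{W\subseteq U}t_W=\sum_{W\subseteq g_i[U]}t_W\qquad(U\in Q,\ i\le n).
\]
Let $b_1,\dots,b_k$ be the standard basis. Deleting the coordinates with $\theta(b_j)=0$, we may assume that all $\theta(b_j)$ are positive. Some coordinate of $t$ is nonzero, say the first. By Lemma~\ref{lem:hom}(a) we can partition each $W$ so that for every $j$ there are $t_W(j)$ cells of colour $j$ and measure $\theta(b_j)$, with $x_W$ in a cell of colour $1$.
\end{proof}

\begin{proposition}\label{pro:dense}
Every nonempty open set $O\subseteq G^n$ contains a set $[\bP]$, where $P$ can be chosen to refine any given partition.
\end{proposition}

\begin{proof}
Take $(g_1,\dots,g_n)\in O$ and a refinement $Q$ of the given partition such that $\prod_i g_iG_Q\subseteq O$. Let $P$ be as in Lemma~\ref{lem:colour}. By (ii), for each $i$ there is a colour-preserving permutation of $P$ that maps the cells in $U$ onto the cells in $g_i[U]$, for all $U\in Q$. By (i) it preserves $m$. Let the $i$th generator of $\Gamma$ act by this permutation. Then $[\bP]\subseteq\prod_i g_iG_Q$.
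\end{proof}

\section{Amalgamation of finite systems}\label{sec:amalg}

\begin{definition}
Let $\bQ$ be a lift of $\bP$. A \emph{weak section} of $\bQ$ over $\bP$ is a $\Gamma$-invariant function $s\colon Q\to R$ whose sum over each fibre of $\pi\colon Q\to P$ equals $1$. Negative values are allowed.
\end{definition}

For example, the indicator function of the range of an equivariant section of $\pi$ is a weak section. Coprime families are another source.

\begin{lemma}\label{lem:section}
Let $\bQ$ be a lift of $\bP$. Suppose that every $\Gamma$-orbit in $P$ has a cell $U$ with subsets $W_1,\dots,W_r$ such that each $W_t$ is a $\Gamma_U$-invariant union of cells of $Q$, and the family $m(W_1),\dots,m(W_r)$ is coprime. Then $\bQ$ has a weak section over $\bP$.
\end{lemma}

\begin{proof}
Fix such a cell $U$, and let $\Omega_1,\dots,\Omega_l$ be the orbits of $\Gamma_U$ on $\pi^{-1}(U)$. Each $m(W_t)$ is a sum of terms $|\Omega_j|\,m(A)$ with $A\in\Omega_j$. Hence no essential prime divides all the numbers $|\Omega_j|$. Their greatest common divisor is therefore invertible in $R$, and $\sum_jc_j|\Omega_j|=1$ for some $c_j\in R$. Put $s=c_j$ on $\Gamma\Omega_j$. The sets $\Gamma\Omega_j$ are disjoint, and $\Gamma\Omega_j$ meets the fibre over $\gamma U$ in $\gamma\Omega_j$. So $s$ sums to $1$ on each such fibre. Do this for every orbit in $P$.
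\end{proof}

The following proposition is the main step. Given lifts $\bQ_1,\bQ_2$ of $\bP$ with natural maps $\pi_1,\pi_2$, let
\[
Z=\{(A,B)\in Q_1\times Q_2:\pi_1(A)=\pi_2(B)\},
\]
with the diagonal action of $\Gamma$. A \emph{coupling} is a function $\lambda\colon Z\to D$ with
\[
\sum_{B:\,(A,B)\in Z}\lambda(A,B)=m(A),\qquad \sum_{A:\,(A,B)\in Z}\lambda(A,B)=m(B)
\]
for all $A\in Q_1$ and $B\in Q_2$. The sums on the left are the \emph{marginals} of $\lambda$.

\begin{proposition}\label{pro:coupling}
If $\bQ_1$ and $\bQ_2$ have weak sections over $\bP$, then there is a $\Gamma$-invariant coupling all of whose values are positive.
\end{proposition}

\begin{proof}
We first find an invariant coupling of arbitrary sign. Let $s_1,s_2$ be weak sections. For $(A,B)\in Z$ lying over $U\in P$, put
\[
\lambda_0(A,B)=s_2(B)\,m(A)+s_1(A)\,m(B)-s_1(A)s_2(B)\,m(U).
\]
This belongs to $D$ because $D$ is an $R$-module, and $\lambda_0$ is invariant. Summing over $B$ gives $m(A)+s_1(A)m(U)-s_1(A)m(U)=m(A)$. The other marginal is computed in the same way.

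Next we find a positive invariant solution with values in $\Aff(S)$. For a small $e>0$ and each $U\in P$, the two families
\[
\bigl(m(A)-|\pi_2^{-1}(U)|\,e\bigr)_{A\in\pi_1^{-1}(U)},\qquad
\bigl(m(B)-|\pi_1^{-1}(U)|\,e\bigr)_{B\in\pi_2^{-1}(U)}
\]
consist of positive elements and have the same sum. Apply the refinement property and add $e$ to all entries of the resulting matrices. We obtain a coupling $\kappa\ge e$, which need not be invariant. Let $\lambda_1\colon Z\to\Aff(S)$ be the average of $\hat\kappa$ over the finite group of permutations of $Z$ induced by $\Gamma$. Then $\lambda_1$ is invariant and $\lambda_1\ge\hat e$. It has the same marginals as $\hat\lambda_0$, since $m$ is invariant on $Q_1$ and $Q_2$.

Finally we combine the two solutions. Invariance and vanishing of the marginals form a system of homogeneous linear equations with integer coefficients. So the space of its real solutions has a basis $\ell_1,\dots,\ell_r$ of integer-valued functions on $Z$. The function $\lambda_1-\hat\lambda_0$ solves this system in the real vector space $\Aff(S)$. Hence
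\[
\lambda_1=\hat\lambda_0+\sum_j\ell_jf_j\qquad\text{for some }f_1,\dots,f_r\in\Aff(S).
\]
For any $d_1,\dots,d_r\in D$, the function $\lambda=\lambda_0+\sum_j\ell_jd_j$ is an invariant coupling. By (D2) we can take $\hat d_j$ so close to $f_j$ that $\hat\lambda(z)\ge\frac12\min\hat e$ for all $z\in Z$. Then all values of $\lambda$ are positive, again by (D2).
\end{proof}

\begin{corollary}\label{cor:amalg}
If $\bQ_1$ and $\bQ_2$ have weak sections over $\bP$, then $g[\bQ_1]g^{-1}\cap[\bQ_2]\neq\emptyset$ for some $g\in G_P$.
\end{corollary}

\begin{proof}
Let $\lambda$ be given by Proposition~\ref{pro:coupling}. Partition each $A\in Q_1$ into cells $E^1_{(A,B)}$ and each $B\in Q_2$ into cells $E^2_{(A,B)}$, so that $m(E^i_z)=\lambda(z)$ for $z\in Z$. With the action $\gamma E^i_z=E^i_{\gamma z}$, these cells form a lift $\bE_i$ of $\bQ_i$. By Lemma~\ref{lem:hom}(b) some $g\in G$ maps $E^1_z$ onto $E^2_z$ for every $z$. These two sets lie in the same cell of $P$, so $g\in G_P$. Moreover $g[\bE_1]g^{-1}=[\bE_2]$, and this set is nonempty.
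\end{proof}

Suppose that $D$ contains a finite coprime set, and let $\bP$ be a finite system. For each orbit in $P$, write the common measure of its cells as the sum of a coprime family $v_1,\dots,v_r$ of positive elements (Lemma~\ref{lem:coprime}). Partition each cell $U$ of the orbit into cells $U^1,\dots,U^r$ with $m(U^t)=v_t$, and put $\gamma U^t=(\gamma U)^t$. We call the resulting lift $\bP^*$ a \emph{coprime splitting} of $\bP$.

\begin{proposition}\label{pro:wap}
If $D$ contains a finite coprime set, then for each $n$ the union of the non-meager orbits in $G^n$ is comeager.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:baire}. Let $K\le G$ be an open subgroup and $O\subseteq G^n$ a nonempty open set. By Proposition~\ref{pro:dense} there is $\bP$ with $G_P\subseteq K$ and $[\bP]\subseteq O$. Put $O'=[\bP^*]$.

Let $O_1,O_2\subseteq O'$ be nonempty and open. By the same proposition there are lifts $\bQ_i$ of $\bP^*$ with $[\bQ_i]\subseteq O_i$. Lemma~\ref{lem:section}, with $W_t=U^t$, shows that each $\bQ_i$ has a weak section over $\bP$. By Corollary~\ref{cor:amalg}, an element of $G_P\subseteq K$ conjugates a point of $O_1$ into $O_2$.
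\end{proof}

\section{Rokhlin properties and conjugacy classes}\label{sec:conj}

A \emph{cyclic partition of length $k$} for $g\in G$ is a partition $(U_i)_{i\in\ZZ/k\ZZ}$ of $X$ with $g[U_i]=U_{i+1}$. Let $\Cc_k$ be the set of all $g$ that admit one. Let $\Ii_k$ be the set of all $g$ that have an invariant clopen set $W$ with $m(W)\notin kD$. Both sets are open and invariant under conjugation. If $(U_i)$ is a cyclic partition for $g$ and $g[W]=W$, then $m(W)=k\,m(W\cap U_0)$. Hence
\begin{equation}\label{eq:obstruction}
\Cc_k\cap\Ii_k=\emptyset.
\end{equation}
This is the obstruction found in \cite[Lemma 5.4]{DKMN}. We now show that it is the only one.

\begin{theorem}\label{thm:main}
Let $m$ be a good $D$-valued measure with $m(X)=u$, and let $G=\Aut(m)$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $G$ has the Rokhlin property.
\item $G$ has the strong Rokhlin property.
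\item $G$ has ample generics.
\item For every prime $p$, if $u\in pD$, then $pD=D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are trivial.

(1)$\Rightarrow$(4) Suppose that $u\in pD$ and $pD\neq D$. Then $\Cc_p\ne\emptyset$ by Lemma~\ref{lem:hom}. The identity belongs to $\Ii_p$, because the values of $m$ generate $D$. By \eqref{eq:obstruction}, no conjugacy class meets both of these open sets.

(4)$\Rightarrow$(3) Fix $n$. Condition (4) says that $\{u\}$ is coprime. By Lemma~\ref{lem:section} with $W_1=X$, every finite system has a weak section over the trivial system. Proposition~\ref{pro:dense} and Corollary~\ref{cor:amalg} now show that the action of $G$ on $G^n$ is topologically transitive. By Proposition~\ref{pro:wap} it has a non-meager orbit, which is then comeager.
\end{proof}

\begin{corollary}\label{cor:good}
For a good measure $\mu$, each of the conditions \textup{(1)--(3)} for $\Homeo(X,\mu)$ is equivalent to $(V_\mu\cap\QQ)\cdot V_\mu\subseteq V_\mu$.
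\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to Example~\ref{ex:good}. Assume (4), and let $q=a/b\in V_\mu$ be in lowest terms. Then $1/b\in D_\mu$, so all prime factors of $b$ are inessential. Thus $q\in R$ and $qV_\mu\subseteq D_\mu\cap[0,1]=V_\mu$. For the converse take $q=1/p$.
\end{proof}

\begin{corollary}\label{cor:full}
Theorem~\ref{thm:B} holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to Example~\ref{ex:full}. A nonempty clopen set $U$ can be cut into $p$ pieces of equal $m$-measure if and only if $m(U)\in pD$. This holds for all $U$ if and only if $pD=D$.
\end{proof}

We turn to the groups that need not satisfy these conditions.

\begin{theorem}\label{thm:dich}
If $D$ contains a finite coprime set, then for every $n$ the non-meager orbits in $G^n$ have comeager union. Otherwise, for every $n$, all orbits in $G^n$ are nowhere dense.
\end{theorem}

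\begin{proof}
The first statement is Proposition~\ref{pro:wap}. For the second it suffices to treat $n=1$, since the projection $G^n\to G$ is continuous, open and equivariant. A finite system $\bP$ is then a disjoint union of cycles. By Proposition~\ref{pro:dense}, it is enough to show that no conjugacy class is dense in $[\bP]$.

By assumption there is an essential $p$ with $m(U)\in pD$ for all $U\in P$. Let $p^j$ be the highest power of $p$ dividing all cycle lengths of $\bP$. Replace each cycle, of length $\ell$ and with cells of measure $v$, by a cycle of length $p\ell$ with cells of measure $v/p$ that winds $p$ times around it. This gives a lift $\bQ_1$ with $[\bQ_1]\subseteq\Cc_{p^{j+1}}$.

Now take a cycle of $\bP$ whose length $\ell$ is not divisible by $p^{j+1}$, and let $v$ be the measure of its cells. The elements between $0$ and $v$ generate $D$, so there is $w\notin pD$ with $0<w<v$. Split this cycle into two cycles of length $\ell$, with cells of measure $w$ and $v-w$. This gives a lift $\bQ_2$ such that every element of $[\bQ_2]$ has an invariant clopen set of measure $\ell w$. By \eqref{eq:bezout}, $[\bQ_2]\subseteq\Ii_{p^{j+1}}$. By \eqref{eq:obstruction}, no conjugacy class meets both $[\bQ_1]$ and $[\bQ_2]$.
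\end{proof}

\begin{theorem}\label{thm:count}
Suppose that $D$ contains a finite coprime set. Let $N$ be the set of integers $k\ge1$ such that $u\in kD$ and all prime factors of $k$ are essential. Then the non-meager conjugacy classes of $G$ are in one-to-one correspondence with $N$.
\end{theorem}

\begin{proof}
For $k\in N$, let $Y_k$ be the set of all $g\in G$ that have a cyclic partition $(U_i)$ of length $k$ and $g^k$-invariant clopen sets $W_1,\dots,W_r\subseteq U_0$ whose measures form a coprime family. The set $Y_k$ is open and invariant under conjugation. It contains $[\bP^*]$ when $\bP$ is a single cycle of length $k$, so it is nonempty.

\emph{The sets $Y_k$ are pairwise disjoint.} Let $g\in Y_k$, let $p$ be essential, and let $p^j$ be the highest power of $p$ dividing $k$. Then $g\in\Cc_{p^j}$. For some $t$ we have $m(W_t)\notin pD$, and the invariant set $\bigcup_{i<k}g^i[W_t]$ has measure $k\,m(W_t)$. So $g\in\Ii_{p^{j+1}}$ by \eqref{eq:bezout}, and $g\notin\Cc_{p^{j+1}}$. Thus $g$ determines $j$ for every essential $p$, and hence it determines $k$.

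\emph{Their union is dense.} Let $\bP$ be a finite system. Let $k$ be the largest common divisor of its cycle lengths that has only essential prime factors. Label the cells along each cycle by consecutive residues modulo $k$, and let $U_i$ be the union of the cells with label $i$. This is a cyclic partition for every $g\in[\bP^*]$; in particular $k\in N$. Consider a cycle of length $\ell$ whose cells are split in $\bP^*$ according to $v_1,\dots,v_r$. The union of the sets $U^t$, over the cells $U$ of this cycle with label $0$, is $g^k$-invariant and has measure $(\ell/k)v_t$. Given an essential $p$, we can choose the cycle so that $p\nmid\ell/k$, and then $t$ so that $v_t\notin pD$. By \eqref{eq:bezout} these measures form a coprime family. So $[\bP^*]\subseteq Y_k$.

\emph{The action on $Y_k$ is topologically transitive.} Let $O_1,O_2\subseteq Y_k$ be nonempty and open. After shrinking them, we may assume that in each $O_i$ the same sets $U_j$ and $W_t$ witness membership in $Y_k$ for all elements. After conjugating $O_2$, we may assume that both use the same cyclic partition, which we regard as a finite system $\bP$. By Proposition~\ref{pro:dense} there are lifts $\bQ_i$ of $\bP$ with $[\bQ_i]\subseteq O_i$ in which the respective sets $W_t$ are unions of cells. Lemma~\ref{lem:section} and Corollary~\ref{cor:amalg} show that some conjugate of $O_1$ meets $O_2$.

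By Proposition~\ref{pro:wap} each $Y_k$ contains a non-meager class, and by transitivity this class is comeager in $Y_k$. The complement of $\bigcup_kY_k$ is nowhere dense, so there are no other non-meager classes.
\end{proof}

\begin{example}\label{ex:three}
Let $\mu$ be good. If $D_\mu=\frac1q\ZZ[\frac12]$ with $q$ odd, then $\Homeo(X,\mu)$ has as many non-meager classes as $q$ has positive divisors. If $D_\mu=\ZZ[\frac12]+\ZZ\alpha$ with $\alpha$ irrational, it has infinitely many. If $D_\mu$ is the group of rationals with squarefree denominator, then every prime is essential, and every finite set lies in $pD_\mu$ for all large $p$. In this case all conjugacy classes are nowhere dense.
\end{example}

The next example shows that Theorem~\ref{thm:A} cannot be reached through cofinal amalgamation, or through restrictions to small clopen sets.

\begin{example}\label{ex:noCAP}
Choose integers $a_p$ so that for all $a,b\in\ZZ$ with $b\ne0$, the congruence $ba_p\equiv a\pmod p$ holds for infinitely many $p$. To do so, reserve disjoint infinite sets of primes for the countably many pairs $(a,b)$. Fix an irrational $\alpha$, and let $\mu$ be the good measure with
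\[
D_\mu=\ZZ+\ZZ\alpha+\sum_p\ZZ\,\frac{\alpha-a_p}{p}.
\]
If $s+t\alpha+\sum_pt_p(\alpha-a_p)/p$ is rational, then $\sum_pt_p/p\in\ZZ$, so $p\mid t_p$ for all $p$. Hence $D_\mu\cap\QQ=\ZZ$. It follows that every prime is essential and that $\Homeo(X,\mu)$ has ample generics.

Let $v\in V_\mu\setminus\{0,1\}$. Then $Mv=b\alpha-a$ for some integers $M\ge1$, $a$ and $b\ne0$. For infinitely many $p$ we have
\[
b\alpha-a=b(\alpha-a_p)+(ba_p-a)\in pD_\mu.
\]
If moreover $p\nmid M$, then $v\in pD_\mu$. By Theorem~\ref{thm:main}, the restriction of $\mu$ to any clopen set other than $\emptyset$ and $X$ has an automorphism group without the Rokhlin property. In view of \cite[Theorem 4.8 and Proposition 5.1]{DKMN}, the category of finite systems considered there does not have cofinal amalgamation.
\end{example}

A measure with full support is \emph{ultrahomogeneous} \cite{DKMN} if it satisfies the conclusion of Lemma~\ref{lem:hom}(b). Goodness cannot be weakened to this property.

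\begin{example}\label{ex:ultra}
We construct an ultrahomogeneous measure whose automorphism group has a dense conjugacy class, although all its conjugacy classes are meager. Let $\mu$ be the good measure for which $D_\mu$ consists of the rationals with squarefree denominator. Let $X_0$ be the union of a sequence of disjoint nonempty clopen sets whose measures have an irrational sum. The one-point compactification $X'=X_0\cup\{\infty\}$ is a Cantor space. Let $\nu$ be the normalization of $\mu|_{X_0}$, regarded as a measure on $X'$, and let $G'=\Homeo(X',\nu)$.

A clopen subset of $X'$ contains $\infty$ if and only if its $\mu$-measure is irrational. Hence a measure-preserving bijection between two partitions of $X'$ matches the cells containing $\infty$. Choose a compact open $L\subseteq X_0$ that properly contains the union of all other cells. By Lemma~\ref{lem:hom}(b) for $\mu|_L$, the bijection is induced by an element of $G'$ supported in $L$. Thus $\nu$ is ultrahomogeneous, and the elements supported in such sets $L$ are dense in $G'$.

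Let $O_1,O_2\subseteq G'$ be nonempty and open. Apply Proposition~\ref{pro:dense} to $\mu|_L$ for a large $L$. We obtain finite systems $\bP_1,\bP_2$ on $L$ such that every element of $G'$ inducing $\bP_i$ belongs to $O_i$. Take a compact open set $L'$ with $L\subsetneq L'\subseteq X_0$, and add $L'\setminus L$ to both systems as a fixed cell. Its indicator function is a weak section over the trivial system on $L'$. By Corollary~\ref{cor:amalg} for $\mu|_{L'}$, some conjugate of $O_1$ meets $O_2$. So $G'$ has the Rokhlin property.

The elements preserving some nonempty compact open $L\subseteq X_0$ form a dense open subset of $G'$. A non-meager class would therefore contain an element $g$ of the setwise stabilizer $K$ of some such $L$. The subgroup $K$ is open and of countable index, so the $K$-conjugacy class of $g$ would be non-meager too. Then the class of $g|_L$ would be somewhere dense in $\Aut(\mu|_L)$. This contradicts Theorem~\ref{thm:dich} and Example~\ref{ex:three}.
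\end{example}

The group in this example fixes a point. We do not know whether the two Rokhlin properties coincide for all ultrahomogeneous measures whose automorphism group acts minimally.

\section{Automatic continuity}\label{sec:auto}

In this section no arithmetic assumption is made on $D$ or $u$. Weak sections will come from marked points instead. Fix a countable dense set $C\subseteq X$ and a point $c_0\in C$, and put
\[
H=H(C,c_0)=\{g\in G:g[C]=C,\ g(c_0)=c_0\}.
\]
We give $H$ the topology of pointwise convergence on the discrete set $\Clop(X)\sqcup C$. It is a closed subgroup of the permutation group of this set.

\begin{proposition}\label{pro:marked}
The group $H$ has ample generics.
\end{proposition}

\begin{proof}
A \emph{marked partition} is a partition $P$ of $X$ with a mark $c(U)\in U\cap C$ in each cell $U$, one of the marks being $c_0$. A \emph{marked refinement} is required to keep all old marks. Finitely many marked partitions have a common marked refinement. The subgroups $H_P$ fixing all cells and marks of $P$ form a basis at the identity of $H$.

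\emph{Homogeneity.} Let $f$ be an $m$-preserving bijection between marked partitions that matches the cells of $c_0$. We claim that $f$ is induced by an element of $H$ taking marks to marks. Suppose that a cell $U$ is subdivided in a marked refinement. By Lemma~\ref{lem:hom}(a) we can subdivide $f(U)$ into pieces of the same measures, so that the piece containing $c(f(U))$ corresponds to the piece containing $c(U)$. Mark the other pieces by arbitrary points of $C$. Going back and forth, we exhaust all clopen sets and all points of $C$ on both sides. This proves the claim.

A \emph{marked system} $\bP$ is a finite system on a marked partition in which $\Gamma$ fixes the cell of $c_0$. In this proof, $[\bP]$ denotes the set of all $\alpha\in H^n$ with $\alpha(\gamma)[U]=\gamma U$ and $\alpha(\gamma)(c(U))=c(\gamma U)$ for all $\gamma$ and $U$. It is open, and it is nonempty by homogeneity.

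\emph{Density.} Every nonempty open $O\subseteq H^n$ contains a set $[\bP]$, with $P$ a marked refinement of any given marked partition. Indeed, take $(g_1,\dots,g_n)\in O$ and a marked refinement $Q$ of the given partition with $\prod_ig_iH_Q\subseteq O$. Let $Q'$ be a common marked refinement of $Q$ and the marked partitions $g_i[Q]$. Apply Lemma~\ref{lem:colour}, with $x_W$ the mark of $W$, and mark the remaining cells of $P$ arbitrarily. By (iii), the cells containing $c(U)$ and $g_i(c(U))$ have the same colour for each $U\in Q$. So the $i$th permutation in the proof of Proposition~\ref{pro:dense} can be chosen to send the former to the latter. In particular it fixes the cell of $c_0$. Then $[\bP]\subseteq\prod_ig_iH_Q$.

\emph{Amalgamation.} Let $\bP,\bQ_1,\bQ_2$ be marked systems such that $Q_i$ is a marked refinement of $P$ and $[\bQ_i]\subseteq[\bP]$. For $U\in P$ let $\tau_i(U)$ be the cell of $Q_i$ containing $c(U)$. Then $\pi_i\colon Q_i\to P$ is equivariant, and $\tau_i$ is an equivariant section of it. So Proposition~\ref{pro:coupling} gives a positive invariant coupling.

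Construct the cells $E^i_z$ as in Corollary~\ref{cor:amalg}. By Lemma~\ref{lem:hom}(a) we can arrange that the mark of each $A\in Q_1$ lies in $E^1_{(A,\tau_2\pi_1A)}$, and the mark of each $B\in Q_2$ lies in $E^2_{(\tau_1\pi_2B,B)}$. Keep these marks and mark the other cells arbitrarily. The maps $A\mapsto(A,\tau_2\pi_1A)$ and $B\mapsto(\tau_1\pi_2B,B)$ are equivariant. Hence we obtain marked systems $\bE_i$ with $[\bE_i]\subseteq[\bQ_i]$. For $U\in P$ and $z=(\tau_1U,\tau_2U)$, the point $c(U)$ is the mark of both $E^1_z$ and $E^2_z$. By homogeneity, the bijection $E^1_z\mapsto E^2_z$ is therefore induced by some $g\in H_P$ taking marks to marks. Then $g[\bE_1]g^{-1}=[\bE_2]$, so $g[\bQ_1]g^{-1}$ meets $[\bQ_2]$.

Density and amalgamation verify the hypothesis of Lemma~\ref{lem:baire}, with $O'=[\bP]$ for a sufficiently fine marked system $\bP$. Applied to $P=\{X\}$ marked by $c_0$, they also show that the action on $H^n$ is topologically transitive. So this action has a comeager orbit.
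\end{proof}

\begin{theorem}\label{thm:auto}
For every good $D$-valued measure $m$, every homomorphism $\Phi$ from $G=\Aut(m)$ to a separable topological group is continuous.
\end{theorem}

\begin{proof}
Let $g_k\to1$ in $G$. We must show that $\Phi(g_k)\to1$. Let $\Lambda$ be the countable group generated by the $g_k$. Choose a countable dense $\Lambda$-invariant set $C=\{c_0,c_1,\dots\}$. Its complement is dense and invariant, so it contains another such set $C'=\{c'_0,c'_1,\dots\}$.

A homomorphism from a Polish group with ample generics to a separable topological group is continuous \cite[Theorem 6.24]{KR07}. By Proposition~\ref{pro:marked}, the restrictions of $\Phi$ to $H(C,c_0)$ and $H(C',c'_0)$ are continuous for the topologies of these two groups.

Choose successively finer partitions $P_j$ that generate $\Clop(X)$, such that no cell of $P_j$ meets both $\{c_0,\dots,c_j\}$ and $\{c'_0,\dots,c'_j\}$. After discarding finitely many terms, we have $g_k\in G_{P_{j(k)}}$ for some $j(k)\to\infty$. Let $T_k$ be the union of the cells of $P_{j(k)}$ that meet $\{c_0,\dots,c_{j(k)}\}$. It is $g_k$-invariant. Write $g_k=a_kb_k$, where $a_k$ is the identity on $T_k$ and equals $g_k$ elsewhere, and $b_k$ equals $g_k$ on $T_k$ and is the identity elsewhere.

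Both $a_k$ and $b_k$ belong to $G_{P_{j(k)}}$ and preserve $C$ and $C'$. Moreover, $a_k$ fixes $c_0,\dots,c_{j(k)}$ and $b_k$ fixes $c'_0,\dots,c'_{j(k)}$. Thus $a_k\to1$ in $H(C,c_0)$ and $b_k\to1$ in $H(C',c'_0)$. Therefore $\Phi(g_k)=\Phi(a_k)\Phi(b_k)\to1$.
\end{proof}

\end{document}
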